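\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\llim}{laxlim}
\DeclareMathOperator*{\olim}{oplaxlim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
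\newcommand{\PrR}{\mathrm{Pr}^{R}_{\mathrm{st}}}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\tr}{\pitchfork}

\title{Geometric foliated Verdier duality\\ and the existence of $t$-exact foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff, Heine, Schneider and Tolmachov established foliated Verdier duality
for cell complexes with a transverse pair of combinatorial foliations, and asked
for a geometric version. We give one. Constructible sheaves on the total space
of a stratified bundle are the lax sections of a constructible cosheaf of
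categories on its base if and only if nearby cycle functors compose. This holds
for all proper Thom maps. We then give necessary and sufficient conditions for
the duality to be $t$-exact, and determine the perversities for which a
triangulable stratified space has a $t$-exact cellular foliation. In particular,
every Whitney stratified complex analytic set has one for the middle perversity.
Its perverse sheaves are therefore mixed sheaves of the kind introduced by
Kapranov and Schechtman.
\end{abstract}

\tableofcontents

\section{Introduction}

Kapranov and Schechtman have described perverse sheaves on surfaces, on
complexified real hyperplane arrangements and on the quotients
$W\backslash\mathfrak h$ by diagrams which are covariant in half of the
directions and contravariant in the other half \cite{KS1,KS2,KS3}. Dyckerhoff,
Heine, Schneider and Tolmachov \cite{DHST} trace these descriptions to one
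principle, \emph{foliated Verdier duality}. Their theorem concerns a cell
decomposition $Q$ refining a stratification $P$ of a space $X$, together with
maps $l:Q\to L$ and $t:Q\to T$ to the cell posets of two leaf spaces. Write
$\delta$ for the dimension function on $L$ and $\p$ for the perversity. The
hypotheses are:
\begin{enumerate}[label=(U\arabic*)]
\item $Q\to L\times T$ is a Cartesian fibration with discrete fibers;
\item the intervals of $L$ are cubes;
\item $\p(p)+\delta(l(q))\le 0$ for every cell $q$ in the stratum $X_p$;
\item the link of such a cell in its transverse leaf within $X_p$ has the
homotopy type of a sphere of dimension at least $-\p(p)-\delta(l(q))-1$.
\end{enumerate}
The conclusion is that cellular sheaves on $X$ form the lax limit of a
coherently commutative diagram of categories of sheaves on the leaves, with
$t$-exact gluing and projection functors
\cite[Theorem 3.23, Corollary 4.16, \S4.3]{DHST}. The authors pose the problem
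of finding an intrinsically geometric account.

In this paper we remove the cells and the second foliation, and replace
(U1)--(U4) by conditions which are necessary and sufficient. We then show that
the new conditions can be met on every Whitney stratified complex analytic set.
The old ones cannot: they already fail for a compact curve of genus two with a
single stratum.

For constant coefficients, the duality between constructible sheaves and
cosheaves is known in several settings \cite{Cur,AMR,Aok,Vol}. We need it with
coefficients in a varying category, and deduce this from Lurie's theorem
\cite{HA}. Other linear algebraic descriptions of perverse sheaves on general
spaces are known, by microlocal methods \cite{GMV} and, following MacPherson, by
triangulations \cite{Pol,Vyb}. These do not produce a foliation.

\subsection{Basic notation}

Throughout, $\D$ is a presentable stable $\infty$-category, and gradings are
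cohomological. Stratified spaces are locally conical with manifold strata. For a
$Q$-stratified space $X$ we identify the category $\Sh_Q(X;\D)$ of constructible
sheaves with $\Fun(\Exit X,\D)$. Appendix \ref{sec:app} contains the precise
conventions, the notions of \emph{chart} and \emph{cell complex}, and the
standard facts (E1)--(E3).

A \emph{stratified bundle} is a map $f:X\to R$ of stratified spaces, covering a
map of posets $l:Q\to L$, which over each stratum of $R$ is a locally trivial
bundle of $Q$-stratified spaces. Its fibers
$i_r:\Lambda_r=f^{-1}(r)\hookrightarrow X$ are the \emph{leaves}.

\subsection{The results in outline}

An exit path $\gamma:r\to r'$ in $R$ determines a nearby cycle functor
$\psi_\gamma$ from sheaves on $\Lambda_{r'}$ to sheaves on $\Lambda_r$. We call a
stratified bundle a \emph{foliation} if these functors compose (Definition
\ref{def:fol}).

\begin{enumerate}[label=(\Alph*)]
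\item \emph{Duality} (Theorem \ref{thm:duality}). For every foliation there is an
equivalence
\[
\Sh_Q(X;\D)\xrightarrow{\ \simeq\ }\llim_{r\in\Exit(R)^\op}\Sh_Q(\Lambda_r;\D),
\qquad F\mapsto (i_r^!F)_r,
\]
where the diagram commutes coherently and has gluing functors $\psi_\gamma$. No
other stratified bundle has such a description compatible with restriction in
$R$. Every proper Thom map is a foliation (Proposition \ref{prop:thom}).

\item \emph{Exactness} (Theorem \ref{thm:exact}). Over $\ZZ$, all gluing and
projection functors are $t$-exact if and only if two conditions hold. The Milnor
fibers of $f$ must be, homologically, disjoint unions of cones, and
\[
\dim f(X_p)\le-\p(p),\qquad \dim(\Lambda_r\cap X_p)\le\dim X_p+\p(p)
\]
for all strata and leaves. The first condition amounts to a local transverse
structure, which is thus forced by exactness.

\item \emph{Existence} (Theorem \ref{thm:exist}). A triangulable stratified space
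has a $t$-exact cellular foliation if and only if both $-\p$ and $\dim+\p$ are
nonnegative and do not decrease along exit paths. The leaf space can then be
taken to be a cube.
\end{enumerate}

Together these describe perverse sheaves as mixed sheaves (Theorem
\ref{thm:mixed}). The general case differs from the examples of
Kapranov--Schechtman in two respects. First, the leaves that we construct on a
complex analytic set are half-dimensional in each stratum, but we do not claim
that they are totally real; by (B), this is irrelevant to exactness. Second,
local constancy along strata is expressed by quasi-isomorphisms of explicit
complexes, and not by invertibility of structure maps. Proposition
\ref{prop:curve} shows that invertibility conditions of this kind cannot suffice.

\subsection{An example without cells}

Let $f=z_1^2+\dots+z_n^2:\CC^n\to\CC$ with $n\ge2$. Stratify $\CC$ by $0$ and its
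complement, and $\CC^n$ by $0$, $\Lambda_0\setminus 0$ and the complement of
$\Lambda_0$. Then $\Exit(\CC)$ is the cone on $B\ZZ$. By (A), a constructible
complex on $\CC^n$ amounts to a monodromy equivariant locally constant complex
$G$ on $\Lambda_1$, a constructible complex $G_0$ on $\Lambda_0$, and a map
\[
\psi(G)_{h\ZZ}\longrightarrow G_0
\]
from the homotopy coinvariants of nearby cycles. The Milnor fiber at $0$ has the
homotopy type of $S^{n-1}$, so this foliation is not $t$-exact.

\section{Verdier duality for categorical cosheaves}

Let $R$ be a stratified space and $B=\Exit R$. Let $\PrR$ be the
$\infty$-category of presentable stable $\infty$-categories and right adjoint
functors. A \emph{categorical cosheaf} on $R$ is a functor $\cC:B^\op\to\PrR$.
We write $\psi_\gamma:\cC_{r'}\to\cC_r$ for its value on $\gamma:r\to r'$.

For $V\subset R$ open, let $\olim_V\cC$ be the category of sections over
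$\Exit V$ of the Cartesian fibration classified by $\cC$. Let $\llim_V\cC$ be
the category of sections over $\Exit(V)^\op$ of the coCartesian fibration. Both
consist of families $F_r\in\cC_r$. The coherent structure maps have the form
$F_r\to\psi_\gamma F_{r'}$ in the first case and $\psi_\gamma F_{r'}\to F_r$ in
the second. By \cite[\S7]{GHN} and (E2), these categories are the ends
\begin{equation}\label{eq:ends}
\olim_V\cC\simeq\int_{r\in\Exit V}\Fun(B_{r/},\cC_r),\qquad
\llim_V\cC\simeq\int_{r\in\Exit V}\Fun((B_{r/})^\op,\cC_r).
\end{equation}
In either case a section $F$ corresponds to the family of diagrams
$\Phi_r(F):\gamma\mapsto\psi_\gamma F_{r'}$.

\subsection{Constant coefficients}

\begin{lem}\label{lem:local}
There are equivalences $\DD_r:\Fun(B_{r/},\Sp)\simeq\Fun((B_{r/})^\op,\Sp)$,
natural in $r\in B$. If $U\subset R$ is open and $r$ is initial in $\Exit U$,
then $\DD_r$ is Verdier duality on $U$.
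\end{lem}

\begin{proof}
By \cite[5.5.5.1, 5.5.5.10]{HA}, the formula $\DD F=\Gamma_c(-,F)$ defines an
equivalence from sheaves to cosheaves of spectra on any locally compact
Hausdorff space. We first check that $F$ is constructible if and only if $\DD F$
is (compare \cite{Vol}). Cosheaves are covered by (E1) with values in $\Sp^\op$.

A chart $U$ is an open cone on a compact space, with any prescribed point $x$ of
its central stratum $U_0$ as vertex. Let $K_t$ be the closed subcones exhausting
$U$. The inclusions $U\setminus K_t\subset U\setminus\{x\}$ induce equivalences
of exit path categories. If $F$ is constructible, it follows that
\begin{equation}\label{eq:costalk}
\Gamma_{\{x\}}(U,F)\simeq\colim_t\Gamma_{K_t}(U,F)=\Gamma_c(U,F).
\end{equation}
If $\DD F$ is constructible, the formula
$\Gamma(K,F)=\cof(\DD F(U\setminus K)\to\DD F(U))$ for compact $K$ gives
$F(U)\simeq\lim_t\Gamma(K_t,F)\simeq F_x$. In both cases the criterion in (E1)
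applies.

Restriction to an open set $V$ is a localization, for sheaves and for cosheaves,
and $\DD$ matches the two classes of inverted morphisms. Hence the dualities on
the various $V$ are coherently compatible with restriction. They give an
equivalence between the sheaves of $\infty$-categories
\[
V\mapsto\Fun(\Exit V,\Sp)\qquad\text{and}\qquad V\mapsto\Fun(\Exit(V)^\op,\Sp).
\]
Every $\infty$-category is the colimit of its undercategories. So, by (E2),
these are the sheaves which (E1) attaches to the functors
$r\mapsto\Fun(B_{r/},\Sp)$ and $r\mapsto\Fun((B_{r/})^\op,\Sp)$. Full
faithfulness in (E1) gives the required natural equivalence.
\end{proof}

For $\cE\in\PrR$, mapping spectra identify $\Fun(A,\cE)$ with the category of
limit preserving functors $\cE^\op\to\Fun(A,\Sp)$. A morphism of $\PrR$ acts by
precomposition with its left adjoint. Postcomposition with $\DD_r$ therefore
extends Lemma \ref{lem:local} to coefficients in $\cE$, naturally in $r$, in
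right adjoint functors, and in transformations between them. Sections with
support commute with mapping spectra. Hence the extension is still given on
charts by either side of \eqref{eq:costalk}.

\subsection{Varying coefficients}

\begin{thm}\label{thm:coeff}
For every categorical cosheaf $\cC$ there are equivalences
$\DD:\olim_V\cC\simeq\llim_V\cC$, natural in $V$, with
$\Phi_r(\DD F)\simeq\DD_r\Phi_r(F)$. If $U\subset V$ is a chart centered at $r$
and $U_0\cong\RR^a$, then
\begin{equation}\label{eq:proj}
(\DD F)_r\simeq\Gamma_c(U,\Phi_r(F))\simeq
\fib\Bigl(F_r\to\lim_{\Exit(U\setminus U_0)}\Phi_r(F)\Bigr)[-a].
\end{equation}
\end{thm}

\begin{proof}
The equivalences $\DD_r:\Fun(B_{r/},\cC_s)\simeq\Fun((B_{r/})^\op,\cC_s)$ are
natural in $(r,s)\in B\times B^\op$. Pass to the ends \eqref{eq:ends}. For the
last formula use \eqref{eq:costalk}, and take first sections with support in
$U_0$ and then in $r$. The first step yields a constant sheaf on $\RR^a$ whose
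value is the displayed fiber. The second step shifts it by $[-a]$.
\end{proof}

\section{Duality for foliations}

Fix a stratified bundle $f:X\to R$. Put $E=\Exit X$, $B=\Exit R$,
$E_r=\Exit\Lambda_r$, and $E_V=\Exit f^{-1}(V)$ for $V\subset R$ open.

\subsection{Nearby cycles}

\begin{lem}\label{lem:fibers}
We have $E_V\simeq E\times_B\Exit V$ and $E_r\simeq E\times_B\{r\}$.
\end{lem}

\begin{proof}
By (E2), the first comparison is a map of left fibrations over $E$. It therefore
suffices to check it on maximal subgroupoids. There it compares
$X_q\cap f^{-1}(V)$ with the homotopy pullback of $X_q\to R_{l(q)}$ along
$V\cap R_{l(q)}\subset R_{l(q)}$. These agree because $X_q\to R_{l(q)}$ is a
fiber bundle.

For the second comparison choose a chart $U$ centered at $r$ such that $f$ is
trivial over $U_0$. The contractible category $\Exit U_0$ is full in $\Exit U$.
By the first part, $E\times_B\{r\}$ is the full subcategory of $E_U$ over it,
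which is $\Exit(U_0\times\Lambda_r)\simeq E_r$.
\end{proof}

For $\gamma:r\to r'$, $x\in E_r$ and $y\in E_{r'}$, let $H_\gamma(x,y)$ be the
fiber of $\Map_E(x,y)\to\Map_B(r,r')$ over $\gamma$. The \emph{Milnor category}
$M_{x,\gamma}\to E_{r'}$ is the left fibration classified by $H_\gamma(x,-)$.
Its objects are the lifts of $\gamma$ starting at $x$. Define
\[
\psi_\gamma:\Sh_Q(\Lambda_{r'};\D)\to\Sh_Q(\Lambda_r;\D),\qquad
(\psi_\gamma G)(x)=\lim_{M_{x,\gamma}}G.
\]
Thus $(\psi_\gamma G)(x)$ is the limit of $G$ weighted by $H_\gamma(x,-)$. The
functor $\psi_\gamma$ is a right Kan extension to $E\times_B[1]$ followed by a
restriction, so it is a right adjoint.

For $\gamma':r'\to r''$ and $z\in E_{r''}$, composition of exit paths gives a map
\begin{equation}\label{eq:comp}
\int^{y\in E_{r'}}H_\gamma(x,y)\times H_{\gamma'}(y,z)\longrightarrow
H_{\gamma'\gamma}(x,z).
\end{equation}
As a map of weights it induces $\psi_{\gamma'\gamma}\to\psi_\gamma\psi_{\gamma'}$.
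Its fiber over an exit path $x\to z$ is the classifying space of the category of
factorizations $x\to y\to z$ of that path over $r\to r'\to r''$.

\begin{defi}\label{def:fol}
A \emph{foliation} is a stratified bundle for which all the maps \eqref{eq:comp}
are integral homology equivalences.
\end{defi}

By the Yoneda lemma, this says that
$\psi_{\gamma'\gamma}\simeq\psi_\gamma\psi_{\gamma'}$ for $\D=\D(\ZZ)$. The same
then holds for every $\D$, since homology equivalences are stable equivalences.
The condition is a homological form of exponentiability of $E\to B$ \cite{AF}.
It is a topological analogue of the absence of blowing up studied by Sabbah
\cite{Sab}.

\subsection{The duality theorem}

\begin{thm}\label{thm:duality}
Let $f:X\to R$ be a stratified bundle.
\begin{enumerate}
\item If $f$ is a foliation, the categories $\cC_r=\Sh_Q(\Lambda_r;\D)$ and the
functors $\psi_\gamma$ form a categorical cosheaf on $R$. There are equivalences
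\begin{equation}\label{eq:duality}
\nu:\Sh_Q(f^{-1}(V);\D)\xrightarrow{\ \simeq\ }\llim_V\cC,
\end{equation}
natural in the open set $V\subset R$, whose component at $r$ is $i_r^!$.
\item Conversely, let $\D=\D(\ZZ)$ and suppose that equivalences
\eqref{eq:duality}, natural in $V$, exist for some categorical cosheaf $\cC$.
Then $f$ is a foliation.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Regard $\infty$-categories as complete Segal spaces. Let $\cF$ be the
simplicial space over $B$ whose fiber over $[n]\to B$ is
$\Map(E\times_B[n],\D)$. Colimits of simplicial spaces are universal, so
\begin{equation}\label{eq:univ}
\Map_{/B}(A,\cF)\simeq\Map(E\times_BA,\D)
\end{equation}
for every simplicial space $A$ over $B$. We show that $\cF$ is an
$\infty$-category and that $\cF\to B$ is a Cartesian fibration.

Fix $[n]\to B$ with first edge $\gamma$, and write $E_I$ for the part of
$E\times_B[n]$ over $I\subset[n]$. A functor $E_{[n]}\to\D$ amounts to functors
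$G_0$ on $E_0$ and $G$ on $E_{\ge1}$ with a map $G_0\to\varphi(G)$. Here
$\varphi(G)(x)$ is the limit of $G$ weighted by $\Map(x,-)|_{E_{\ge1}}$. This
weight receives a map from the left Kan extension of its restriction to $E_1$.
Objectwise that map is \eqref{eq:comp}, so
\begin{equation}\label{eq:phi}
\varphi(G)\simeq\psi_\gamma(G|_{E_1}).
\end{equation}
Consequently
\[
\Fun(E_{[n]},\D)\simeq
\Fun(E_{\{0,1\}},\D)\times_{\Fun(E_1,\D)}\Fun(E_{\ge1},\D),
\]
which gives the Segal condition by induction. Let $J$ be the nerve of the
walking isomorphism. Every map $J\to B$ is equivalent to a constant one, and
$\Map(E_r\times J,\D)\simeq\Map(E_r,\D)$. By \eqref{eq:univ}, $\cF$ is complete.

The fiber of $\cF$ over $r$ is $\Fun(E_r,\D)$, and the space of maps
$G_0\to G_1$ over $\gamma$ is $\Map(G_0,\psi_\gamma G_1)$. Thus $\cF\to B$ is
locally Cartesian, and an edge is locally Cartesian precisely when it is right
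Kan extended from its target fiber. Suppose that both short edges of a functor
$E_{[2]}\to\D$ are locally Cartesian. By \eqref{eq:phi} the functor is right Kan
extended from $E_{\ge1}$, hence from $E_2$. So its long edge is locally
Cartesian, and $\cF\to B$ is Cartesian by \cite[2.4.2.8]{HTT}.

Let $\cC$ be its straightening. Lemma \ref{lem:fibers}, formula \eqref{eq:univ}
and Theorem \ref{thm:coeff} give
\[
\Sh_Q(f^{-1}(V);\D)\simeq\Fun(E\times_B\Exit V,\D)\simeq\olim_V\cC\simeq\llim_V\cC.
\]
To compute the component at $r$, take a chart $U$ centered at $r$ with $f$
trivial over $U_0\cong\RR^a$. Let $i$ and $j$ be the inclusions of $f^{-1}(U_0)$
and of its complement in $f^{-1}(U)$. By (E3), $j_*$ is the right adjoint of
$\olim_U\cC\to\olim_{U\setminus U_0}\cC$. This adjoint is a relative right Kan
extension \cite[\S4.3.2]{HTT}, so
\[
(j_*j^*F)|_{\Lambda_r}\simeq\lim_{\Exit(U\setminus U_0)}\Phi_r(F).
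\]
By \eqref{eq:proj}, $\nu(F)_r\simeq(i^!F)|_{\Lambda_r}[-a]$. This is $i_r^!F$,
because the constructible sheaf $i^!F$ on $\RR^a\times\Lambda_r$ is pulled back
from $\Lambda_r$.

(2) By Theorem \ref{thm:coeff} we have $\Fun(E_V,\D)\simeq\olim_V\cC$, naturally
in $V$. For a chart $U$ centered at $r$, let $\cN(U)$ be the left orthogonal of
the kernel of restriction from $U$ to $U\setminus U_0$. On one side it consists
of the sheaves vanishing on $\Lambda_r$, and on the other of the sections
vanishing at $r$.

Let $U'\subset U$ be a chart centered at $r'$, let $\gamma:r\to r'$ be the exit
path in $U$, and let $\rho$ be right adjoint to restriction from $U$ to $U'$. We
claim that
\begin{equation}\label{eq:null}
\rho\,\cN(U')\subset\cN(U).
\end{equation}
We check this for sections. Each $\psi_\gamma$ has a left adjoint
$\psi_\gamma^L$, so the Cartesian fibration of $\cC$ is also coCartesian. As $r$
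is initial in $\Exit U$, the left adjoint of evaluation at $r$ sends $c$ to the
coCartesian section through $c$. Its restriction to $U'$ is the coCartesian
section through $\psi_\gamma^Lc$. Passing to right adjoints gives
$(\rho F)_r\simeq\psi_\gamma F_{r'}$, and \eqref{eq:null} follows.

Now return to sheaves, with $\psi$ denoting nearby cycles. By (E2), every
composable pair $r\xrightarrow{\gamma}r'\xrightarrow{\gamma'}r''$ arises, up to
equivalence, from charts $U'\subset U$ as above and a point $r''\in U'$. Write
$\kappa^U_s$ for right Kan extension along $E_s\to E_U$, so that
$(\kappa^U_{r'}-)|_{\Lambda_r}=\psi_\gamma$. For $G$ on $\Lambda_{r''}$, the unit
\[
\kappa^{U'}_{r''}G\longrightarrow\kappa^{U'}_{r'}\psi_{\gamma'}G
\]
is an equivalence on $\Lambda_{r'}$, so its fiber lies in $\cN(U')$. Applying
$\rho$ and restricting to $\Lambda_r$ turns it into the comparison map
$\psi_{\gamma'\gamma}G\to\psi_\gamma\psi_{\gamma'}G$. By \eqref{eq:null} this is
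an equivalence.
\end{proof}

\subsection{Application: Thom maps}

Let $X$ and $R$ be locally closed Whitney stratified subsets of manifolds. A
\emph{Thom map} $f:X\to R$ is the restriction of a smooth map which sends each
stratum submersively to a stratum and satisfies Thom's condition $a_f$. The
condition says that if $x_n\in X_{q'}$ converges to $x\in X_q$ and
$\ker d(f|_{X_{q'}})_{x_n}$ converges to a subspace $W$, then
$W\supset\ker d(f|_{X_q})_x$. We use Thom's first isotopy lemma \cite{Mat}: a
proper map from a Whitney stratified set to a manifold which is smooth and
submersive on all strata is a locally trivial stratified bundle.

\begin{prop}\label{prop:thom}
Every proper Thom map is a foliation. Its Milnor categories are the exit path
categories of its Milnor fibers.
\end{prop}

The proof uses L\^e's local fibration \cite{Le}. For related results on
conically smooth maps, see \cite{AFR}.

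\begin{proof}
The isotopy lemma shows that $f$ is a stratified bundle. Let $x\in\Lambda_r$.
Choose a small closed ball $D$ around $x$ such that $D\cap X$ is compact,
$\partial D$ is transverse to the strata of $\Lambda_r$, and $D\cap\Lambda_r$ is
a stratified cone with vertex $x$. By $a_f$ and compactness, $\partial D$ is
transverse to the strata of all leaves over a small chart $U$ centered at $r$.
Put $N=D\cap f^{-1}(U)$. By the isotopy lemma, the proper map $g=f|_N:N\to U$ is
a bundle over each stratum. Its fibers $N_{r'}$ are the Milnor fibers. The
spaces $N$ and $N_{r'}$ are conically $Q$-stratified by manifolds with boundary.
Exodromy and the proof of Lemma \ref{lem:fibers} apply to them.

Let $U'\subset U$ be a chart centered at $r'$, and let $G$ be a constructible
sheaf of spaces on $g^{-1}(U')$. Over a contractible trivializing subset of a
stratum, $G$ is pulled back from the fiber. By proper base change
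\cite[7.3.1.18]{HTT}, $g_*G$ is therefore constructible and
\[
\Gamma(g^{-1}(U'),G)\simeq(g_*G)_{r'}\simeq\Gamma(N_{r'},G).
\]
As $G$ is arbitrary, $\Exit N_{r'}\to\Exit g^{-1}(U')$ is coinitial.

Take first $U'=U$. Since $x$ is initial in $\Exit N_r$, it is initial in
$\Exit N$. By (E2), $\Exit N\to\Exit U$ is then equivalent to
$E_{x/}\to B_{r/}$. For general $U'$, Lemma \ref{lem:fibers} identifies the
coinitial functor above with
\[
M_{x,\gamma}\longrightarrow E_{x/}\times_{B_{r/}}B_{r'/}.
\]
Its comma categories are the categories of factorizations described after
\eqref{eq:comp}. They are weakly contractible by \cite[4.1.3.1]{HTT}. Hence
\eqref{eq:comp} is an equivalence.
\end{proof}

\begin{exa}
The map $[0,1]^2\to\{0\le v\le u\le1\}$, $(s,t)\mapsto(s,st)$, is not a foliation
for any stratifications. Indeed, take a point $x$ of the collapsed edge which
lies in a one-dimensional stratum, and an exit path from $x$ into an open
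stratum. Its image leaves the origin and factors through a one-dimensional
stratum, whose preimage is also one-dimensional. No exit path from $x$ enters
that preimage. So \eqref{eq:comp} has empty source and nonempty target. By
Theorem \ref{thm:duality}(2), the duality does not extend to all proper
semialgebraic maps.
\end{exa}

\subsection{Application: Cellular foliations}

A stratified bundle is \emph{cellular} if $X$ and $R$ are cell complexes. Then
$E\to B$ is the map of posets $l:Q\to L$, whose fibers we denote by $Q_m$.
Definition \ref{def:fol} says that
\begin{equation}\label{eq:cellfol}
\{y\in Q_m: q\le y\le z\}\ \text{ is acyclic whenever }q\le z
\text{ and }l(q)\le m\le l(z).
\end{equation}
If $Q\to L$ is a Cartesian fibration, this poset has a greatest element. So (U1)
alone implies that $f$ is a foliation.

The left adjoint of evaluation at $m$ on lax sections sends $G$ to the section
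with values $\psi_{m'\le m}G$ for $m'\le m$, and zero elsewhere. Hence the
$\psi_\gamma$ are the normalized gluing functors of \cite{DHST}, just as the
$i_r^!$ are their normalized projection functors.

\section{Exactness and existence}

Let $k$ be a nonzero ring, $\A$ the category of $k$-modules, and $\D=\D(k)$. Let
$f:X\to R$ be a foliation such that $Q$ refines a stratification $P$ of $X$. Fix
any function $\p:P\to\ZZ$. For $p\in P$ and $q\in Q$ put
\[
a_p=-\p(p),\quad b_p=\dim X_p-a_p,\qquad
a(q)=\dim R_{l(q)},\quad b(q)=\dim X_q-a(q).
\]
Thus $b(q)$ is the dimension of the leaves in $X_q$. For complex strata and the
middle perversity, $a_p=b_p=\dim_\CC X_p$. The perverse $t$-structure on
$\Sh_P(X;\D)$ \cite{BBD} is given by stalks and costalks at all $x\in X_p$:
\[
F\in{}^\p D^{\le0}\iff F_x\in D^{\le-a_p},\qquad
F\in{}^\p D^{\ge0}\iff i_x^!F\in D^{\ge b_p}.
\]
On the leaves we use the standard $t$-structure. We call $f$ \emph{$t$-exact} if
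all gluing functors $\psi_\gamma$ and all projection functors
$i_r^!:\Sh_P(X;\D)\to\Sh_Q(\Lambda_r;\D)$ are $t$-exact.

\subsection{The criterion}

Consider the following two conditions.
\begin{enumerate}
\item[(T)] For every $\gamma:r\to r'$ and $x\in\Lambda_r$ there is a family of
lifts $x\to y_i$ of $\gamma$ such that, for all $y\in\Lambda_{r'}$, the map
$\coprod_i\Map_{E_{r'}}(y_i,y)\to H_\gamma(x,y)$ is an integral homology
equivalence.
\item[(R)] We have $a(q)\le a_p$ and $b(q)\le b_p$ whenever $X_q\subset X_p$.
\end{enumerate}
Condition (T) holds if every component of every Milnor category has an initial
object. This is the case, for instance, if the Milnor fibers are disjoint unions
of stratified cones.

\begin{thm}\label{thm:exact}
Let $f$ be a foliation.
\begin{enumerate}
\item If {\rm(T)} holds, the gluing functors are $t$-exact. For $k=\ZZ$ the
converse holds.
\item If the gluing functors are $t$-exact, then the projection functors are
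$t$-exact if and only if {\rm(R)} holds.
\end{enumerate}
\end{thm}

The converse in (1) is a relative of Laudal's theorem on categories of
cohomological dimension zero \cite{Lau}. Its proof follows the usual splitting
of projective modules over EI-categories \cite{Luc}.

\begin{proof}
(1) Under (T) we have $(\psi_\gamma G)(x)\simeq\prod_iG(y_i)$, which is
$t$-exact in $G$.

Conversely, let $k=\ZZ$ and let $\psi_\gamma$ be $t$-exact. Put
$H=H_\gamma(x,-)$, and write $\ZZ[H]$ for its diagram of chain complexes. This
object corepresents the $t$-exact functor $G\mapsto(\psi_\gamma G)(x)$. Call an
element of $\pi_0H(y)$ \emph{primitive} if it is not in the image of any
noninvertible arrow of $E_{r'}$. Choose representatives $x\to y_i$ of the
isomorphism classes of primitive elements, and put $H'=\coprod_i\Map(y_i,-)$.

Noninvertible arrows raise the dimension of the stratum, so $H'\to H$ is
surjective on $\pi_0$. The fiber $C$ of $\ZZ[H']\to\ZZ[H]$ thus lies in
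$D^{\le0}$. By exactness every map $\ZZ[H]\to C[1]$ vanishes, so
$\ZZ[H']\simeq\ZZ[H]\oplus C$. We must show that $C=0$.

Fix $y$ and put $\Pi=\pi_0\Aut(y)$. For a diagram of abelian groups, let $S_y$
denote its value at $y$ modulo the images of all noninvertible arrows. This is
an additive functor to $\ZZ[\Pi]$-modules. Applied to zeroth cohomology, it
turns $\ZZ[H']\to\ZZ[H]$ into the split surjection
\[
\bigoplus_{y_i\simeq y}\ZZ[\Pi]\longrightarrow\bigoplus_{y_i\simeq y}\ZZ[\Pi/\Pi_i],
\]
where $\Pi_i$ is the stabilizer of the $i$-th primitive element. Hence
$\ZZ[\Pi/\Pi_i]$ is projective. After restriction to $\Pi_i$ it has the trivial
module $\ZZ$ as a summand, which forces $\Pi_i=1$. So the surjection is
bijective, and $S_y(H^0C)=0$ for all $y$. Induction on the dimension of the
stratum gives $H^0C=0$, that is, $C\in D^{\le-1}$. But $C$ is a summand of
$\ZZ[H']$, so it corepresents a $t$-exact functor. Its endomorphism complex
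therefore lies in $D^{\le-1}$. Thus $\mathrm{id}_C=0$.

(2) Assume (R), and let $x\in\Lambda_r$. Suppose that $F\in{}^\p D^{\le0}$. The
first inequality of (R) gives $F|_{\Lambda_{r'}}\in D^{\le-\dim R_m}$ for
$r'\in R_m$. On a chart $U$ centered at $r$, let $\Phi_x$ be the constructible
sheaf obtained by evaluating $\Phi_r(F)$ at $x$. Its stalk at $r'$ is
$\psi_\gamma(F|_{\Lambda_{r'}})(x)$, which satisfies the same bound. By
\eqref{eq:proj},
\[
(i_r^!F)_x\simeq\Gamma_c(U,\Phi_x).
\]
This complex is a finite extension of the $\Gamma_c(U\cap R_m,\Phi_x)$. On an
$n$-manifold, $\Gamma_c$ sends locally constant objects of $D^{\le-n}$ to
$D^{\le0}$. Hence $i_r^!F\in D^{\le0}$.

A constructible complex on $\Lambda_r$ lies in $D^{\ge0}$ if and only if its
$!$-restrictions to the strata do. Equivalently, its costalks at the points of
$\Lambda_r\cap X_q$ lie in $D^{\ge b(q)}$. The costalk of $i_r^!F$ at $x$ is
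$i_x^!F$. So the second inequality of (R) gives left exactness.

Conversely, suppose that the projections are $t$-exact, and let $j_p$ be the
inclusion of $X_p$. The object $j_{p*}k[a_p]$ lies in ${}^\p D^{\ge0}$ and has
costalk $k[-b_p]$ on $X_p$. By the preceding paragraph, $b(q)\le b_p$ for all
$X_q\subset X_p$.

The object $F=j_{p!}k[a_p]$ lies in ${}^\p D^{\le0}$. If $X_{q'}$ is open in
$X_p$ and $x\in X_{q'}\cap\Lambda_r$, local triviality gives
$(i_r^!F)_x\simeq k[a_p-a(q')]$. So $a(q')\le a_p$. Every $X_q\subset X_p$ meets
the closure of such an $X_{q'}$. Then $R_{l(q)}$ meets the closure of
$R_{l(q')}$, and $a(q)\le a(q')\le a_p$.
\end{proof}

\begin{cor}\label{cor:heart}
Let $f$ be $t$-exact. An object $F\in\Sh_P(X;\D)$ is perverse if and only if
every $i_r^!F$ is concentrated in degree $0$. Hence $\nu$ restricts to a fully
faithful functor
\[
\Perv_P(X;\A)\hookrightarrow\llim_{r\in\Exit(R)^\op}\Sh_Q(\Lambda_r;\A).
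\]
\end{cor}

\begin{proof}
The functors $i_r^!$ commute with truncations. They are jointly conservative by
Theorem \ref{thm:duality}.
\end{proof}

\begin{rem}
The proof that (T) and (R) imply $t$-exactness uses the choice of $\A$ only
through exactness of the products $\prod_iG(y_i)$. It applies to any
Grothendieck category when the families in (T) are finite, as they are for
cellular foliations.
\end{rem}

\subsection{Comparison with the cellular hypotheses}

\begin{lem}\label{lem:cell}
Let $f$ be a cellular stratified bundle.
\begin{enumerate}
\item If $f$ is a foliation, then $a(q)$ and $b(q)$ are order preserving
functions of $q$.
\item If {\rm(U1)} holds, then $f$ is a foliation satisfying {\rm(T)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q'$ cover $q$, so that $\dim X_{q'}=\dim X_q+1$. By \eqref{eq:cellfol},
no element of $L$ lies strictly between $l(q)$ and $l(q')$. So
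$a(q')-a(q)\in\{0,1\}$.

(2) We have seen that $f$ is a foliation. Let $q\le z$ and $m=l(z)$. By (U1)
there is exactly one $y\le z$ over $(m,t(q))$, and it satisfies $q\le y$. So (T)
holds with the family of all $y\ge q$ over $(m,t(q))$.
\end{proof}

Thus (U1)--(U4) imply our conditions. Indeed, (U3) is the first half of (R). For
a cell $q$ open in $X_p$ the link in (U4) is empty, so $a(q)\ge a_p$ and
$b(q)\le b_p$. Lemma \ref{lem:cell}(1) extends the last inequality to all cells.
Neither (U2) nor the remaining cases of (U4) are needed. For example,
$\operatorname{Re}:\CC^n\to\RR^n$ satisfies (U1) and (R) for every real
hyperplane arrangement, whereas (U2) requires the arrangement to be simplicial.

\subsection{Existence}

A stratified space is \emph{triangulable} if it has a locally finite
triangulation in which every stratum is a union of open simplices. Whitney
stratified sets are triangulable \cite{Gor}.

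\begin{thm}\label{thm:exist}
Let $X$ be a triangulable $P$-stratified space and $\p:P\to\ZZ$. The following
are equivalent.
\begin{enumerate}
\item $X$ has a $t$-exact cellular foliation.
\item We have $a_p,b_p\ge0$ for all $p$. Moreover $a_p\le a_{p'}$ and
$b_p\le b_{p'}$ whenever $X_p$ meets $\overline{X_{p'}}$.
\end{enumerate}
If they hold, there is a $t$-exact cellular foliation with leaf space $[0,1]^m$,
where $m=\max_pa_p$. Condition {\rm(2)} is also necessary for the existence of a
$t$-exact proper Thom map.
\end{thm}

We shall fold $X$ onto a cube. A coloring of the vertices of a simplicial
complex is \emph{proper} if adjacent vertices have different colors. We use the
following result of Izmestiev, Klee and Novik.

\begin{lem}[{\cite[Theorem 3.1]{IKN}}]\label{lem:color}
Let $Y\subset Z$ be finite simplicial complexes and let $C$ be a finite set with
more than $\dim Z$ elements. Every proper $C$-coloring of $Y$ extends to a
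proper $C$-coloring of a subdivision of $Z$ which leaves $Y$ unchanged.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $f$ be $t$-exact. If $X_q$ is open in $X_p$, then $a(q)+b(q)=a_p+b_p$. So (R)
gives $a_p=a(q)\ge0$ and $b_p=b(q)\ge0$. Suppose that $X_p$ meets
$\overline{X_{p'}}$. Charts show that the intersection is open in $X_p$. Hence
some such $X_q$ meets the closure of some $X_{q'}\subset X_{p'}$. We have
$a(q)\le a(q')$. We also have $b(q)\le b(q')$, by Lemma \ref{lem:cell}(1) in the
cellular case and by $a_f$ for Thom maps. Now (R) for $q'$ gives (2).

Assume (2), and put $n=\max_pb_p$. Let $e_1,\dots,e_m,e'_1,\dots,e'_n$ be the
standard basis of $\RR^m\times\RR^n$, and put
\[
C_p=\{0,\ e_1,\dots,e_{a_p},\ e'_1,\dots,e'_{b_p}\}.
\]
This set has $\dim X_p+1$ elements, and $C_p\subset C_{p'}$ whenever $X_p$ meets
$\overline{X_{p'}}$.

Fix a triangulation. We construct a properly colored subdivision in which the
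closure of each original open simplex $\sigma\subset X_p$ uses only colors from
$C_p$. Proceed by induction on $\dim\sigma$. The boundary of $\sigma$ has already
been subdivided, and its colors lie in $C_p$ by the inclusions just noted. Since
$\dim\sigma\le\dim X_p$, Lemma \ref{lem:color} applies to the cone on this
boundary. This completes the induction.

The coloring extends linearly to a map
\[
c:X\to\Delta=\{w\in\RR_{\ge0}^{m+n}:\|w\|_1\le1\}
\]
which takes each closed simplex of the subdivision isomorphically onto a face.
Consider the homeomorphism
\[
h:\Delta\to[0,1]^m\times[0,1]^n,\qquad
h(w)=\frac{\|w\|_1}{\|w\|_\infty}\,w,\qquad h(0)=0.
\]
It preserves the set of vanishing coordinates, and $\|h(w)\|_\infty=\|w\|_1$. So
it takes each open face of $\Delta$ onto a union of open faces of the cube.
Pulling these faces back to each simplex gives a regular cell decomposition $Q$
of $X$ refining $P$. The map
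\[
(f,g)=h\circ c:X\to[0,1]^m\times[0,1]^n
\]
sends each closed cell homeomorphically onto a closed face, respecting faces. If
$L$ and $T$ are the face posets of the two factors, it follows that
$Q\to L\times T$ satisfies (U1).

Let $\tau$ be an open face of $[0,1]^m$. The closures in $f^{-1}(\tau)$ of the
cells over $\tau$ form a locally finite cover. The map $(f,g)$ identifies each
of them with the product of $\tau$ and a closed face of $[0,1]^n$, compatibly
with faces. So $f^{-1}(\tau)$ is the product of $\tau$ and a cell complex, and
$f$ is a stratified bundle. By Lemma \ref{lem:cell}(2) it is a foliation
satisfying (T).

Finally, the choice of colors ensures that $(f,g)$ maps $X_p$ into the
coordinate subcube $[0,1]^{a_p}\times[0,1]^{b_p}$. This gives (R), and Theorem
\ref{thm:exact} shows that $f$ is $t$-exact.
\end{proof}

\begin{cor}\label{cor:complex}
Let $X$ be an analytic subset of a complex manifold, of complex dimension $d$,
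with a complex Whitney stratification. There is a cellular foliation
$X\to[0,1]^d$ which is $t$-exact for the middle perversity and every coefficient
ring.
\end{cor}

\section{Perverse sheaves as mixed sheaves}

\subsection{The general description}

Let $f$ be a cellular foliation satisfying (T) and (R), for instance the one
just constructed. Call $q\le q'$ \emph{leafwise} if $l(q)=l(q')$. Condition (T)
says that, for $m\ge l(q)$, every component of $\{y\in Q_m:y\ge q\}$ has a least
element. Write $q\tr y$ if $y$ is such a least element, and call this relation
\emph{transverse}.

Every relation in $Q$ factors uniquely as a transverse one followed by a
leafwise one. By \eqref{eq:cellfol}, if $q\le z$ and $l(q)\le m\le l(z)$, there
is exactly one $y\in Q_m$ with $q\tr y\le z$. So for $m'\ge m$, the set
$\{z\in Q_{m'}:z\ge q\}$ is the disjoint union of the sets
$\{z\in Q_{m'}:z\ge y\}$, taken over the $y\in Q_m$ with $q\tr y$. It follows
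that transverse relations compose, and that they factor uniquely over any
intermediate element of $L$.

The next definition extends the mixed Bruhat sheaves and Cousin complexes of
\cite{KS3}.

\begin{defi}
A \emph{mixed sheaf} $M$ consists of objects $M_q\in\A$ for $q\in Q$, maps
$u_{qq'}:M_q\to M_{q'}$ for leafwise $q\le q'$, and maps $v_{yq}:M_y\to M_q$ for
$q\tr y$. Each family of maps is functorial. For $q\le q'$ leafwise and $q\tr y$
we require
\begin{equation}\label{eq:mackey}
u_{qq'}\circ v_{yq}=\sum_{y'}v_{y'q'}\circ u_{yy'},
\end{equation}
where $y'$ runs over the cells with $q'\tr y'$ and $y\le y'$ leafwise.
\end{defi}

Orient the cells of $R$. The \emph{Cousin complex} of $M$ at $q$ has terms
\[
C_q(M)^{-i}=\bigoplus_{q\tr y,\ a(y)=i}M_y .
\]
Its differential has components $[l(y):l(y_1)]\,v_{yy_1}$ for $q\tr y_1\tr y$
with $a(y_1)=i-1$, where the bracket is the incidence number. For any $q\le q'$,
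the maps $u_{yy'}$ with $q\tr y$, $q'\tr y'$ and $y\le y'$ leafwise form a chain
map $C_q(M)\to C_{q'}(M)$.

\begin{thm}\label{thm:mixed}
Foliated Verdier duality identifies $\Perv_P(X;\A)$ with the category of mixed
sheaves $M$ for which $C_q(M)\to C_{q'}(M)$ is a quasi-isomorphism whenever
$q\le q'$ lie in the same $P$-stratum. The cohomology of $C_q(M)$ is the stalk
cohomology at $q$ of the corresponding perverse sheaf.
\end{thm}

\begin{proof}
For $m\ge l(q)$ and a diagram $G$ on $Q_m$ we have
\[
(\psi_{l(q)\le m}G)(q)=\bigoplus_{q\tr y,\ l(y)=m}G_y .
\]
The sum is finite by local finiteness. A lax section with values in the hearts
thus consists of diagrams on the $Q_m$, which give $u$, and gluing maps, whose
components give $v$. Naturality of the gluing maps is \eqref{eq:mackey}. Their
compatibility with composition in $L$ is functoriality of $v$. There are no
higher coherences, as the hearts are ordinary categories. So these lax sections
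are exactly the mixed sheaves.

Let $M$ be a mixed sheaf and $F=\nu^{-1}M\in\Sh_Q(X;\D)$. By Corollary
\ref{cor:heart}, $F$ lies in $\Perv_P(X;\A)$ if and only if it is
$P$-constructible. This means that $F_q\to F_{q'}$ is an equivalence for all
$q\le q'$ in one stratum. It remains to compute these maps on cohomology.

Let $U_q$ be the open star of $l(q)$ in $R$. Evaluating $\Phi_{l(q)}(F)$ at $q$
gives a cellular sheaf $\Phi_q$ on $U_q$ with global sections $F_q$. By Theorem
\ref{thm:coeff}, its Verdier dual is the cosheaf
\[
m\mapsto\bigoplus_{q\tr y,\ l(y)=m}M_y,
\]
concentrated in degree $0$. Filter $\Gamma(U_q,\Phi_q)$ by supports in skeleta.
The spectral sequence has a single row, which is the cellular Borel--Moore chain
complex of the dual cosheaf (see \cite{Cur}). That complex is $C_q(M)$. So
$H^*(F_q)\cong H^*(C_q(M))$.

This computation is natural in the sheaf and under restriction to smaller stars.
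For $q\le q'$, the map $F_q\to F_{q'}$ is restriction to $U_{q'}$, followed by
the map $\Phi_q|_{U_{q'}}\to\Phi_{q'}$ induced by
$\ev_q\psi_{l(q)\le l(q')}\to\ev_{q'}$. On the dual cosheaves, the latter map
restricts a limit over $\{y\in Q_m:y\ge q\}$ to $\{y\in Q_m:y\ge q'\}$. Its
components are the $u_{yy'}$, as required.
\end{proof}

By Corollary \ref{cor:complex}, this describes the perverse sheaves on every
Whitney stratified complex analytic set.

\subsection{Curves of higher genus}

In \cite{KS2,KS3}, local constancy is expressed by requiring certain maps $u$
and $v$ to be invertible. One might hope to achieve this on every variety by a
better choice of foliation. This is impossible.

\begin{prop}\label{prop:curve}
Let $X$ be a compact connected Riemann surface of genus at least $2$, with a
single stratum and the middle perversity. Let $k$ be a field, and let $f$ be any
cellular foliation of $X$ satisfying {\rm(T)} and {\rm(R)}. Then
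$\Perv_P(X;\A)$ is not cut out among mixed sheaves by the invertibility of any
set of composites of the maps $u$ and $v$. Moreover, no cellular foliation of
$X$ satisfies {\rm(U1)--(U4)}.
\end{prop}

\begin{proof}
By (R), the image of $f$ and its leaves are finite graphs. Let $\Gamma\subset X$
be the preimage of the vertices of $R$. It is a graph containing all vertices of
$X$. Over an open edge, $X$ is the product of the edge and a leaf, so that leaf
is a union of circles. Hence
\[
0>\chi(X)=\chi(\Gamma)=\sum_w(1-n_w/2),
\]
where $n_w$ is the valency in $\Gamma$ of the vertex $w$. Fix $w$ with $n_w\ge3$.

Let $M$ be the mixed sheaf of $k_X[1]$. The complex $i_r^!k_X[1]$ is the
dualizing complex of $\Lambda_r$ shifted by $[-1]$. So $\dim M_w=n_w-1\ge2$,
while $\dim M_y=1$ for every cell $y$ of positive dimension. A nontrivial
composite starting or ending at $w$ passes through such a cell, and so is not
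invertible on $M$. Every other composite is invertible on the mixed sheaf with
value $k$ at $w$ and $0$ elsewhere. That mixed sheaf therefore satisfies every
invertibility condition which $M$ satisfies. But it corresponds to the
skyscraper sheaf at $w$, which is not locally constant.

Finally, $C_w(M)$ has cohomology $k[1]$, so there are exactly $n_w$ cells
$y\ne w$ with $w\tr y$. They are pairwise incomparable. Under (U1) they form the
link in (U4), which is therefore not a sphere. Since (U1)--(U4) imply (T) and
(R), the last assertion follows.
\end{proof}

\appendix

\section{Stratified spaces and exit paths}\label{sec:app}

A \emph{stratified space} is a second countable, locally compact Hausdorff space
$X$ of finite dimension, with a continuous map to a poset. Its strata form a
locally finite family of topological manifolds, each of pure dimension; empty
strata are discarded. Every point $x$ is required to be the center of a
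\emph{chart}. This is an open neighborhood with a stratified homeomorphism
$U\cong\RR^a\times C(Y)$ taking $x$ to $(0,*)$, where $C(Y)$ is the open cone on
a compact space. We write $U_0=\RR^a\times\{*\}$ for the central stratum.
Sheaves on such spaces are hypercomplete \cite[7.2.1.12, 7.2.3.6]{HTT}. A
noninvertible exit path strictly raises the dimension of the stratum.

Whitney stratified sets are stratified spaces \cite{Mat}. So are \emph{cell
complexes}, by which we mean open unions of cells in countable, locally finite,
finite-dimensional regular CW complexes. The exit path category of a cell
complex is equivalent to its poset of cells.

\begin{enumerate}[label=(E\arabic*)]
\item Let $\cY$ be a complete $\infty$-category. The assignment
$G\mapsto(V\mapsto\lim_{\Exit V}G)$ is a fully faithful functor from
$\Fun(\Exit X,\cY)$ to $\cY$-valued sheaves. Its image consists of the sheaves
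which invert all inclusions of charts $U'\subset U$ with $U'_0\subset U_0$. If
$\cY$ is presentable and stable, or is the category of spaces, these are the
constructible sheaves, and the equivalence commutes with pullback along
stratified maps.

\item For $V\subset X$ open, $\Exit V\to\Exit X$ is equivalent to a left
fibration, so it induces equivalences on undercategories. The center $x$ of a
chart $U$ is initial in $\Exit U$. Hence $\Exit U\simeq(\Exit X)_{x/}$.

\item If $j$ is the inclusion of a locally closed union of strata $Z$, then
$j_*$, $j_!$, $j^*$ and $j^!$ preserve constructibility.
\end{enumerate}

The exodromy equivalence for spaces and for presentable stable coefficients is
\cite[Theorem 2]{PT}, extending \cite[A.9.3]{HA}. It holds for all conical
stratifications with locally weakly contractible strata, so strata with boundary
are allowed. The first assertion of (E2) is \cite[A.7.9]{HA}; for the second,
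see \cite[\S2.1]{PT}.

The remaining parts follow formally. A constructible sheaf inverts the
inclusions in (E1), because both its values are the stalk at the center of $U'$.
Conversely, if a sheaf of spaces $F$ inverts them, then $F(U)\simeq F_x$ for all
$x\in U_0$, so $F|_{U_0}$ is constant. For general $\cY$, apply this to the
sheaves $\Map(y,F)$, functorially in $y\in\cY$, enlarging the universe if
necessary. The resulting diagram of presheaves on $\cY$ has representable values
$F(U)$, which proves (E1). For (E3), note that $\Exit(U\cap Z)$ is the comma
category $x/\Exit Z$ by (E2), so $j_*$ preserves the criterion in (E1). The
assertion for $j^!$ follows from the recollement triangle, and those for $j_!$
and $j^*$ are immediate.

\end{document}
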